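\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\tmf}{\mathrm{tmf}}
\newcommand{\TMF}{\mathrm{TMF}}
\newcommand{\bra}[1]{\langle #1 \rangle}
\newcommand{\td}[1]{\widetilde{#1}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}

\theoremstyle{definition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\numberwithin{equation}{section}

\title[Detecting exotic spheres using two Kervaire classes]{Detecting exotic spheres below dimension 140 using two Kervaire classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Behrens, Hill, Hopkins, and Mahowald proved that exotic spheres exist in every even dimension below 140 other than 2, 6, 12, 56, and possibly 4. We give a short proof of their theorem. In place of lifting $2$-primary classes from $\tmf$, we multiply two known elements by powers of $v_1$: the Kervaire classes in the $2$-primary $62$-stem and the $3$-primary $106$-stem.
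\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\Theta_n$ be the group of $h$-cobordism classes of homotopy $n$-spheres. For $n \ge 5$ it vanishes exactly when $S^n$ has only one smooth structure. For even $n$, Kervaire and Milnor \cite{KM} identified it with the subgroup of elements of Kervaire invariant $0$ in the cokernel of
$$ J : \pi_n SO \rightarrow \pi_n^s. $$
The Kervaire invariant is a homomorphism to $\ZZ/2$, so it vanishes on odd torsion. On $2$-torsion it is governed by the following result \cite{Browder}.

\begin{thm}[Browder]\label{thm:Browder}
The elements of Kervaire invariant $1$ are those detected by some $h_j^2$ in the mod $2$ Adams spectral sequence. They therefore lie in dimensions $2^{j+1}-2$.
\end{thm}

\emph{Our aim is to give a short proof of the main theorem of \cite{BHHM}.}

\begin{thm}[Behrens-Hill-Hopkins-Mahowald]\label{thm:main}
Let $k$ be even, with $0 < k < 140$. Then $\coker J_k$ contains a non-zero element of Kervaire invariant $0$ if and only if $k \notin \{2,4,6,12,56\}$.
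\end{thm}

Together with the classical results for $n \le 3$ and the odd dimensional results of \cite{KM}, \cite{HHR}, \cite{WangXu}, this has the following consequence.

\begin{cor}
For $0 < n < 140$ and $n \ne 4$, the smooth structure on $S^n$ is unique if and only if $n \in \{1,2,3,5,6,12,56,61\}$.
\end{cor}

Most of \cite{BHHM} is spent lifting four classes from $\pi_*\tmf$ to the sphere at the prime $2$. This requires the complex $M(8,v_1^8)$, a modified Adams spectral sequence, and an algebraic $\tmf$-resolution. The authors single out $118$ as the dimension in which they knew no other method. Dimension $120$ needs a further computation with $\TMF_0(3)$, and dimension $126$ an argument of Isaksen and Xu which depends on the $2$-primary $63$-stem. Later work covers several of these dimensions again, as a by-product of computing the stems through $90$ \cite{IWX} or of constructing infinite $v_2$-periodic families \cite{BMQ}, \cite{BS}, \cite{CD2}.

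Our observation is that the hardest dimensions are easy at the prime $3$. The $3$-primary $106$-stem contains a class $\theta$ of order $3$, an analog of the Kervaire class $\theta_5 \in \pi_{62}^s$. We use two techniques:
\begin{enumerate}
\item Lift $\theta$ or $\theta_5$ to the Moore spectrum, multiply by a power of $v_1$, and return to the sphere. This gives dimensions $110$, $118$, $126$, $134$ and $70$, $80$, $88$, respectively.

\item Multiply by $\beta_1$ or $\beta_2$ at the prime $3$. Starting from $\theta$ and the class in dimension $110$, this gives dimensions $116$, $120$, $136$.
\end{enumerate}
These ten classes lie too low in the Adams-Novikov spectral sequence to be hit by a differential. Apart from dimensions covered by Adams' families and the standard tables, only $64$, $96$, $112$, $128$, and $132$ remain. There we use the same elements as \cite{BHHM}, and we verify their non-triviality directly.

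We rely on the same tables of low dimensional stems as \cite{BHHM}, except that we read Ravenel's $3$-primary table through dimension $108$ rather than $103$, and quote the $60$-stem. The other computational inputs are stated where they are needed. No $v_2$-self map or $\tmf$-resolution appears, and the calculations we make are short enough to do by hand. On the other hand, our method does not produce the periodic families obtained in \cite{BHHM} and \cite{BMQ}.

The techniques themselves are classical. Technique (1) forms the Toda brackets $\bra{a,p,x}$ for $a$ in Adams' $v_1$-periodic families \cite{Adams}; for instance, $\bra{8\sigma,2,\theta_4}$ appears in \cite{Xu}. The closest earlier work is that of Belmont and Shimomura \cite{BS}. They deduce the survival of $\beta_{9/j}$ for $j \le 8$, which they do not claim as new, from a machine-assisted construction of a $v_2^9$-self map. They also show that $\tmf$ detects $\beta_{6/3}$. Our direct check of this is modeled on Ravenel's detection argument in \cite{RavenelArf}. Technique (2) uses the Thom reduction, as computed by Miller-Ravenel-Wilson \cite{MRW}. What we contribute is the choice of classes, and the resulting proof of Theorem~\ref{thm:main}.

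\subsection*{Organization of the paper}

Section~\ref{sec:low} quotes the low dimensional computations and reduces the theorem to fifteen dimensions.
Section~\ref{sec:ANSS} recalls the bottom lines of the Adams-Novikov spectral sequence.
Sections~\ref{sec:v1} and~\ref{sec:products} carry out techniques (1) and (2), and the latter also treats dimension $112$.
Section~\ref{sec:ASS} treats the four remaining $2$-primary classes.
Section~\ref{sec:table} tabulates the results and completes the proof.

\subsection*{Conventions}

When a prime $p$ is fixed, everything is localized at $p$, and $q = 2p-2$. We abbreviate the Adams and Adams-Novikov spectral sequences to ASS and ANSS. For a $BP_*BP$-comodule $N$ we write
$$ H^{s,t}(N) = \Ext^{s,t}_{BP_*BP}(BP_*,N), \qquad H^{s,t} = H^{s,t}(BP_*). $$
A class $u$ on the $s$-line \emph{represents} a homotopy class $x$ if $u$ is a permanent cycle, $x$ has filtration at least $s$, and the two have the same image on the $s$-line of $E_\infty$. This image may be zero. If it is not, we say that $u$ \emph{detects} $x$. We write $\{u\}$ for any element detected by $u$.

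\section{Low dimensional computations}\label{sec:low}

\begin{thm}\label{thm:tables}
The following hold.
\begin{enumerate}
\item \cite{Adams} $\coker J_{8i+2} \ne 0$ for all $i \ge 1$.

\item (\cite{Isaksen}, and \cite{WangXu} for $k=60$) The group $(\coker J_k)_{(2)}$ is non-zero for
$$ k = 8,\ 14,\ 16,\ 22,\ 24,\ 28,\ 32,\ 44,\ 48,\ 54,\ 60. $$
For $k = 14$ it contains the non-zero class $\kappa = \{d_0\}$. It vanishes for $k = 4, 12, 56$. For $k = 2,6$ its only non-zero element is $\{h_1^2\}$, $\{h_2^2\}$, respectively.

\item \cite[Tables~A3.2, A3.3, and Sec.~4.4]{Ravenel} The group $(\coker J_k)_{(3)}$ is non-zero for
\begin{align*}
k = {} & 20,\ 30,\ 36,\ 38,\ 40,\ 46,\ 52,\ 62,\ 68,\ 72, \\
& 78,\ 84,\ 86,\ 92,\ 94,\ 100,\ 102,\ 104,\ 108,
\end{align*}
and $(\coker J_k)_{(5)}$ is non-zero for $k = 76, 124$. There is no odd torsion in $\pi_k^s$ for $k = 2,4,6,12,56$.
\end{enumerate}
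\end{thm}

The $3$-primary entries in dimensions $104$ and $108$ are $\alpha_1\beta_1^2\gamma_2$ and $\beta_2\beta_{6/3}$. Theorems~\ref{thm:Browder} and~\ref{thm:tables} prove Theorem~\ref{thm:main}, including its five exceptions, in all dimensions but
\begin{equation}\label{eq:fifteen}
\begin{gathered}
64,\ 70,\ 80,\ 88,\ 96,\ 110,\ 112,\ 116, \\
118,\ 120,\ 126,\ 128,\ 132,\ 134,\ 136.
\end{gathered}
\end{equation}
Our constructions start from the following elements. The notation $\beta_{i/j}$ is recalled in the next section.

\begin{thm}\label{thm:theta}
The following hold.
\begin{enumerate}
\item (\cite{BJM}, \cite[Cor.~1.3]{Xu}) There is an element $\theta_5 \in \pi^s_{62}$ of order $2$ which is detected by $h_5^2$ in the ASS.

\item \cite[Tables~A3.2 and A3.4]{Ravenel} At $p = 3$, the classes $\beta_1$, $\beta_2$, and $\beta_{6/3}$ are permanent cycles in the ANSS. The group $(\pi^s_{106})_{(3)}$ is $\ZZ/3$. It has a generator $\theta$ detected by $\beta_{9/9} + c\beta_7$ for some $c \in \FF_3$.
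\end{enumerate}
\end{thm}

\section{The Adams-Novikov $2$-line and the image of $J$}\label{sec:ANSS}

\begin{lem}\label{lem:sparse}
In the ANSS for the sphere, no non-zero class of filtration $s \le q+1$ is hit by a differential. In particular, a homotopy class has at most one representative on the $s$-line for such $s$. Every element of positive even degree has filtration at least $2$.
\end{lem}

\begin{proof}
The group $H^{s,t}$ vanishes unless $q$ divides $t$, so a non-zero $d_r$ has $r \ge q+1$. The $0$-line is $\ZZ_{(p)}$, concentrated in degree $0$, and consists of permanent cycles. The $1$-line lies in odd stems.
\end{proof}

At $p = 2$, let
$$ L = \alpha_1 \cdot H^{1,*} \subset H^{2,*}, $$
where $\alpha_1$ detects $\eta$. The next result is due to Adams and Novikov; see \cite{Adams} and \cite[Thm.~5.3.7]{Ravenel}.

\begin{thm}\label{thm:oneline}
Let $m \ge 1$.
\begin{enumerate}
\item If $p$ is odd, or if $p = 2$ and $m \equiv 0,1 \pmod 4$, then $H^{1,qm}$ consists of permanent cycles, and one of them detects an element $a_m \in \pi^s_{qm-1}$ of order $p$.

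\item For even $n > 0$, the group $\im J_n$ vanishes unless $8$ divides $n$. In that case it is $\{0, \eta\rho\}$, where $\rho$ generates $\im J_{n-1}$, and $\eta\rho$ is detected by a class in $L$.
\end{enumerate}
\end{thm}

Thus a non-zero element of odd order and even degree is non-zero in $\coker J$. At $p = 2$ we use the following criterion.

\begin{lem}\label{lem:J}
Let $p = 2$, and let $n > 8$ be even. An element $x \in \pi_n^s$ is non-zero in $\coker J$ if one of the following holds:
\begin{enumerate}
\item $x$ is represented by a class of $H^{2,*}$ outside $L$;
\item $x$ is a non-zero product of two elements of positive even degree;
\item $x$ is detected on the $2$-line of the ASS.
\end{enumerate}
\end{lem}

\begin{proof}
Representatives in $H^{2,*}$ are unique. That of $0$ is zero, and that of $\eta\rho$ is a non-zero class of $L$. This proves (1). It also proves (2), since such a product has Adams-Novikov filtration at least $4$. For (3), the Hopf invariant one theorem shows that $\rho$ has Adams filtration at least $2$, so $\eta\rho$ has Adams filtration at least $3$.
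\end{proof}

Let $\delta : H^{s,t}(BP_*/p) \rightarrow H^{s+1,t}$ be the connecting homomorphism of
$$ 0 \rightarrow BP_* \xrightarrow{p} BP_* \rightarrow BP_*/p \rightarrow 0. $$
Recall that $H^{0,*}(BP_*/p) = \FF_p[v_1]$, and that
\begin{equation}\label{eq:etaR}
\eta_R(v_2) \equiv v_2 + v_1t_1^p - v_1^pt_1 \pmod p.
\end{equation}
If $p^e$ divides $i$ and $1 \le j \le p^e$, we may therefore define
$$ \beta'_{i/j} = \left[ \frac{\eta_R(v_2^i) - v_2^i}{v_1^j} \right] \in H^{1,*}(BP_*/p), \qquad \beta_{i/j} = \delta(\beta'_{i/j}) \in H^{2,*}. $$
We omit $j$ when it is $1$. The class $\beta_{i/j}$ lies in the stem $q((p+1)i-j)-2$. Directly from the definition,
\begin{equation}\label{eq:v1beta}
v_1^m\beta'_{i/j} =
\begin{cases}
\beta'_{i/(j-m)}, & m < j, \\
0, & m \ge j.
\end{cases}
\end{equation}

Reduction modulo $(p,v_1,v_2,\ldots)$ gives a ring homomorphism, the \emph{Thom reduction}
$$ T : H^{*,*} \rightarrow \Ext^{*,*}_{P}(\FF_p,\FF_p), \qquad P = \FF_p[t_1,t_2,\ldots]. $$
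On $E_2$-terms, the map from the ANSS to the ASS factors through $T$. We need the following cases of the computation of the $2$-line and its Thom reduction \cite[Thms.~2.6 and 9.4]{MRW}, \cite{Shimomura}; see also \cite[Sec.~5.4]{Ravenel}. (The generators in these sources differ from ours by a triangular change of basis, which does not affect the statement.)

\begin{thm}[Miller-Ravenel-Wilson, Shimomura]\label{thm:twoline}
The following hold.
\begin{enumerate}
\item At $p = 3$, we have $\beta_{9/j} \ne 0$ for $1 \le j \le 9$. Up to sign,
\begin{gather*}
T(\beta_1) = b_0, \qquad T(\beta_2) = k_0, \qquad T(\beta_7) = 0, \\
T(\beta_{9/9}) = b_2, \qquad T(\beta_{9/8}) = h_0h_3.
\end{gather*}

\item At $p = 2$, we have $\beta_{16/j} \notin L$ for $1 \le j \le 12$. The group $H^{2,64}$ is spanned by
$$ \beta_{16/16}, \quad \beta_{12/4}, \quad \beta_{11}, \quad \alpha_1\delta(v_1^{31}), $$
and $T$ vanishes on the last three of these.
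\end{enumerate}
\end{thm}

\section{Multiplying Kervaire classes by $v_1$}\label{sec:v1}

Let $M$ be the mod $p$ Moore spectrum. For odd $p$ one could prove the next lemma by iterating the Adams self map of $M$. The argument below also applies at $p = 2$, where $M$ need not have a $v_1^m$-self map.

\begin{lem}\label{lem:v1}
Let $n > 0$ be even, and assume that $H^{1,n+2}$ consists of permanent cycles. Suppose that $x \in \pi_n^s$ satisfies $px = 0$ and is represented by $\delta(y)$, where $y \in H^{1,n+2}(BP_*/p)$. Then for every $m$ as in Theorem~\ref{thm:oneline}(1), the class $\delta(v_1^my)$ is a permanent cycle. Up to a unit, it represents an element of
$$ \bra{a_m, p, x} \subset \pi^s_{n+qm}. $$
\end{lem}

\begin{proof}
We ignore signs. We use the geometric boundary theorem \cite[Thm.~2.3.4]{Ravenel}: if $BP_*f = 0$ and $u$ represents $z$, then $f \circ z$ is represented by the image of $u$ under the connecting homomorphism associated to the cofiber of $f$.

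Lift $x$ to $\td{x} \in \pi_{n+1}M$. Since $n+1$ is odd, $\td{x}$ has positive filtration, so it is represented by some $y' \in H^{1,n+2}(BP_*/p)$. Then $\delta(y')$ represents $x$, and $\delta(y') = \delta(y)$ by Lemma~\ref{lem:sparse}. Hence $y - y'$ is the reduction of a class in $H^{1,n+2}$. That class is a permanent cycle, so after altering $\td{x}$ by an element on the bottom cell we may assume that $y$ represents $\td{x}$.

Extend $a_m$ to a map $f : \Sigma^{qm-1}M \rightarrow S$, with cofiber $C$. The composite $f \circ \td{x}$ lies in $\bra{a_m,p,x}$. For degree reasons $BP_*f = 0$, so the top row below is exact.
$$
\xymatrix{
0 \ar[r] & BP_* \ar[r] \ar@{=}[d] & BP_*C \ar[r] \ar[d]^{\phi} & \Sigma^{qm}BP_*/p \ar[r] \ar[d]^{\psi} & 0 \\
0 \ar[r] & BP_* \ar[r]^p & BP_* \ar[r] & BP_*/p \ar[r] & 0
}
$$
Multiplication by $p$ on $BP_*C$ lands in the subcomodule $BP_*$. This defines $\phi$, and $\psi$ is the induced map. Being a comodule map, $\psi$ is multiplication by $\lambda v_1^m$ for some $\lambda \in \FF_p$. The connecting homomorphism of the top row is therefore
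$$ u \mapsto \lambda\,\delta(v_1^mu). $$
Taking $u = 1$, we see that $\lambda\,\delta(v_1^m)$ represents $a_m$. Since $a_m$ is detected on the $1$-line, $\lambda \ne 0$. Taking $u = y$, we see that $\lambda\,\delta(v_1^my)$ represents $f \circ \td{x}$.
\end{proof}

\begin{prop}\label{prop:three}
At $p = 3$, for $1 \le m \le 8$, the class $\beta_{9/(9-m)}$ detects an element of $\pi^s_{106+4m}$. In particular, $(\coker J_k)_{(3)} \ne 0$ for $k = 110, 118, 126, 134$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:v1} to $x = \theta$ and $y = \beta'_{9/9} + c\beta'_7$. By (\ref{eq:v1beta}) we have $\delta(v_1^my) = \beta_{9/(9-m)}$. This permanent cycle is non-zero by Theorem~\ref{thm:twoline}, and it is not a boundary by Lemma~\ref{lem:sparse}.
\end{proof}

\begin{prop}\label{prop:two}
We have $(\coker J_k)_{(2)} \ne 0$ for $k = 70, 80, 88$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:sparse}, $\theta_5$ has a representative in $H^{2,64}$. This maps to $h_5^2$ in the ASS, so its Thom reduction is non-zero. By Theorem~\ref{thm:twoline} it equals $\delta(y)$ for some
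$$ y = \beta'_{16/16} + c_1\beta'_{12/4} + c_2\beta'_{11} + c_3\alpha_1v_1^{31}, \qquad c_i \in \FF_2. $$
The group $H^{1,64}$ consists of permanent cycles, so Lemma~\ref{lem:v1} applies with $m = 4, 9, 13$. By (\ref{eq:v1beta}), it gives elements of $\pi^s_{62+2m}$ represented by
$$ \delta(v_1^my) = \beta_{16/(16-m)} + c_3\alpha_1\delta(v_1^{31+m}). $$
The second term lies in $L$ and the first does not. Now apply Lemma~\ref{lem:J}(1).
\end{proof}

\section{Products at the prime $3$}\label{sec:products}

In this section $p = 3$.

\begin{prop}\label{prop:products}
The products
$$ \beta_1\theta \in \pi^s_{116}, \qquad \beta_1\{\beta_{9/8}\} \in \pi^s_{120}, \qquad \beta_2\{\beta_{9/8}\} \in \pi^s_{136} $$
are non-zero.
\end{prop}

\begin{proof}
These products are represented on the $4$-line. By Lemma~\ref{lem:sparse} it is enough to show that their representatives have non-zero Thom reductions. Up to sign these reductions are
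$$ b_0b_2, \qquad b_0h_0h_3, \qquad k_0h_0h_3. $$
Their \emph{weights} $t/4$ are $30$, $31$, and $35$.

We use the May spectral sequence for $\Ext_P$ \cite[Sec.~3.2]{Ravenel}. Its $E_1$-term is the free graded commutative algebra on classes $h_{i,j}$ with $s = 1$ and $b_{i,j}$ with $s = 2$, where $h_j = h_{1,j}$ and $b_j = b_{1,j}$ are permanent cycles. The generators of weight at most $35$ are as follows.
\begin{center}
\begin{tabular}{c|ccccccc|cccc}
 & $h_0$ & $h_1$ & $h_{2,0}$ & $h_2$ & $h_{2,1}$ & $h_{3,0}$ & $h_3$ & $b_0$ & $b_1$ & $b_{2,0}$ & $b_2$ \\
\hline
weight & 1 & 3 & 4 & 9 & 12 & 13 & 27 & 3 & 9 & 12 & 27
\end{tabular}
\end{center}
The class $k_0$ is detected by $h_{2,0}h_1$, so our three products are represented by non-zero monomials of $E_1$. We list the possible sources of differentials, which have $s = 3$. Such a monomial involving neither $h_3$ nor $b_2$ has weight $34$ or weight at most $29$. Hence the complete list is:
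\begin{center}
\begin{tabular}{c|c|c}
weight 30 & weight 31 & weight 35 \\
\hline
$h_3b_0$, \ $h_1b_2$ & $h_0h_1h_3$, \ $h_{2,0}b_2$ & none
\end{tabular}
\end{center}
The first three are products of permanent cycles. The last has $d_1(h_{2,0}b_2) = \pm h_0h_1b_2$. So none of our three monomials is a boundary.
\end{proof}

\subsection*{Dimension 112}

The class $\beta_1^3\beta_{6/3}$ has filtration $8$, which is too high for Lemma~\ref{lem:sparse}. We detect it in $\tmf_{(3)}$, using the following facts from \cite[Secs.~5--6]{Bauer}. The $E_2$-term of the ANSS for $\tmf_{(3)}$ is the cohomology $H^{*,*}(B)$ of the Hopf algebroid of the curves $y^2 = x^3 + a_2x^2 + a_4x$:
\begin{gather*}
B = \ZZ_{(3)}[a_2,a_4], \qquad \Gamma = B[r]/(r^3 + a_2r^2 + a_4r), \\
\eta_R(a_2) = a_2 + 3r, \qquad \eta_R(a_4) = a_4 + 2a_2r + 3r^2.
\end{gather*}
(In this subsection $a_2$ and $a_4$ are Weierstrass coefficients, of degrees $4$ and $8$.) In positive filtration it agrees with $\FF_3[\alpha,\beta,\Delta]/(\alpha^2)$, where $\alpha = [r]$, $\beta$, and $\Delta$ have bidegrees $(s,t) = (1,4)$, $(2,12)$, and $(0,24)$. The unit sends $\alpha_1$ to $\pm\alpha$ and $\beta_1$ to $\pm\beta$. The class $\beta^4\Delta^3$ is non-zero in $E_\infty$.

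\begin{prop}\label{prop:112}
The product $\beta_1^3\{\beta_{6/3}\} \in \pi^s_{112}$ is non-zero.
\end{prop}

\begin{proof}
It suffices to show that $\beta_{6/3}$ has non-zero image in $H^{2,84}(B) = \FF_3\{\beta\Delta^3\}$. Since $H^{1,84}(B) = 0$, the Bockstein $H^{1,84}(B/3) \rightarrow H^{2,84}(B)$ is injective. So it suffices to show that $\beta'_{6/3}$ has non-zero image in $H^{1,84}(B/(3,a_2))$.

Work modulo $(3,a_2)$. The map $(BP_*,BP_*BP) \rightarrow (B,\Gamma)$ sends $v_1$ to $0$ for degree reasons. It sends $t_1$ to $\pm r$, because $\alpha_1$ maps to $\pm\alpha$. It sends $v_2$ to $\pm a_4^2$, because the formal group of an elliptic curve has height at most $2$. By (\ref{eq:etaR}), the cocycle defining $\beta'_{6/3}$ is $2v_2^3t_1^9$ modulo $(3,v_1)$. As $r^3 = -a_4r$, its image is
$$ \pm a_4^6r^9 = \pm a_4^{10}r \ne 0. $$
This is not a coboundary, since $\eta_R = \eta_L$ on $B/(3,a_2)$.
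\end{proof}

\section{Classes of low Adams filtration at the prime $2$}\label{sec:ASS}

In this section $p = 2$, and $\Ext^{s,t}$ denotes the $E_2$-term of the ASS for the sphere.

\begin{thm}\label{thm:ASS}
The following hold.
\begin{enumerate}
\item The classes $h_1h_6$ and $h_1h_7$ \cite{Mahowald}, $h_2h_6^2$ \cite{Bruner}, and $d_1 \in \Ext^{4,36}$ \cite{Isaksen} are permanent cycles.

\item \cite{Lin} For $s \le 4$, the algebra $\Ext^{s,*}$ is generated by the $h_i \in \Ext^{1,2^i}$, the $c_i \in \Ext^{3,11 \cdot 2^i}$, and classes in $\Ext^{4,2^iu}$ for $u = 18, 21, 22, 24, 37, 65, 73$. In this range the relations among the $h_i$ are generated by
$$ h_ih_{i+1} = 0, \quad h_ih_{i+2}^2 = 0, \quad h_i^2h_{i+2} = h_{i+1}^3, \quad h_i^2h_{i+3}^2 = 0. $$
\end{enumerate}
\end{thm}

\begin{prop}\label{prop:ASS}
Let $\eta_j = \{h_1h_j\}$. The elements $\eta_6$, $\eta_7$, $\nu\{h_2h_6^2\}$, and $\eta_6\{d_1\}$, of dimensions $64$, $128$, $132$, and $96$, are non-zero in $\coker J$.
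\end{prop}

\begin{proof}
For $\eta_6$ and $\eta_7$, apply Lemma~\ref{lem:J}(3).

The third element is represented by $h_2^2h_6^2 \ne 0$. This is not a boundary, because $\Ext^{s,133+s} = 0$ for $s \le 2$. Moreover $\im J_{132} = 0$.

The last element is represented by $h_6h_1d_1 \in \Ext^{6,102}$, which is non-zero by Lemma~\ref{lem:May} below. A differential hitting it would start in $\Ext^{s,97+s}$ with $s \le 4$. The only monomials in these bidegrees are $h_2h_5h_6$ and $h_0h_2h_5h_6$, and both vanish. So $\eta_6\{d_1\} \ne 0$, and Lemma~\ref{lem:J}(2) applies.
\end{proof}

The remaining lemma is taken from Bruner's machine tables in \cite{BHHM}. A reader content with those tables may skip the following verification by hand.

\begin{lem}\label{lem:May}
The product $h_6h_1d_1$ is non-zero in $\Ext^{6,102}$.
\end{lem}

\begin{proof}
We use the May spectral sequence as in \cite{Tangora}, with the indexing of \cite{WLin}, and write its differentials as $\partial_r$. The $E_1$-term is $\FF_2[R_{ab} : 0 \le a < b]$, where $R_{ab}$ has bidegree $(1,2^b-2^a)$ and $\partial_1R_{ab} = \sum_c R_{ac}R_{cb}$. Give $R_{ab}$ \emph{length} $b-a$. Then $\partial_1$ preserves length, $\partial_2$ lowers it by $1$, and later differentials lower it by more. In our range $E_2$ has the following generators, where $b - a \ge 2$ in the second row and $b_{a,a+1}$ means $h_a^2$.
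\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c|c}
generator & $(s,t)$ & length & $\partial_2$ \\
\hline
$h_i = R_{i,i+1}$ & $(1,2^i)$ & $1$ & $0$ \\
$b_{ab} = R_{ab}^2$ & $(2,2^{b+1}-2^{a+1})$ & $2(b-a)$ & $h_{a+1}b_{a+1,b} + h_bb_{a,b-1}$ \\
$h_i(1)$ & $(2,9 \cdot 2^i)$ & $4$ & $h_ih_{i+2}^2$ \\
$h_i(1,3)$ & $(3,41 \cdot 2^i)$ & $7$ & $h_ih_{i+2}h_{i+2}(1) + h_{i+4}^2h_i(1)$ \\
$h_i(1,2)$ & $(3,49 \cdot 2^i)$ & $9$ & $h_{i+3}h_i(1,3)$
\end{tabular}
\end{center}
The non-zero class $h_1d_1$ in the $33$-stem is detected by $z = h_1h_1(1)^2$, of length $9$. A differential hitting $h_6z$ must start in $E_2^{5,102}$, in an odd length at least $11$.

\emph{Length at least $13$.} By the table, such a monomial is either $b_{05}$ times three $h_i$'s, or one $h_i$ times two generators with $s = 2$. Comparing degrees, and using the relations $h_3h_4 = 0$ and $h_2h_2(1) = h_4b_{24}$, leaves the four monomials listed below. For a set $U$ of integers, set $R_{ab} = 0$ unless $a \in U$ and $b \notin U$. This kills every product $R_{ac}R_{cb}$, so it defines a ring map $\phi_U$ from $E_2$ to a polynomial ring. We find:
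\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c|c}
length & monomials & $U$ & images under $\phi_U\partial_2$ \\
\hline
$13$ & $h_2^2h_5b_{05}$, \ $h_5b_{03}b_{25}$ & $\{0,2,5\}$ & $h_2^2h_5^2b_{04}$, \ $h_5^2b_{03}b_{24}$ \\
$15$ & $h_4b_{24}b_{05}$, \ $h_4b_{04}b_{25}$ & $\{0,2,4\}$ & $h_2^2h_4^2b_{05}$, \ $h_4^2b_{03}b_{25}$
\end{tabular}
\end{center}
Thus $\partial_2$ is injective in these lengths, and nothing survives to support a later differential.

\emph{Length $11$.} The differential $\partial_1$ preserves the number of factors of the form $R_{a7}$. In degree $t = 102$ there is at most one such factor. It is $h_6$ or $R_{57}$, and in the latter case the monomial has length at most $8$. So in lengths $10$ and $11$ we have a splitting
$$ E_2^{*,102} = E' \oplus h_6E_2^{*,38}, $$
where $E'$ is spanned by the monomials not involving $h_6$, and multiplication by $h_6$ is injective on the relevant part of $E_2^{*,38}$. The only generator with $t \le 102$ whose $\partial_2$ involves $h_6$ is $b_{46}$, and its multiples of degree $102$ have length at most $10$. Hence $\partial_2$ respects the splitting in length $11$. If $h_6z$ were zero or a $\partial_2$-boundary, the same would be true of $z$, a contradiction.
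\end{proof}

\section{Tabulation of the non-trivial elements in Coker $J$}\label{sec:table}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c|c|c|c|c}
$k$ & $p$ & element & detected by & Proposition \\
\hline
64 & 2 & $\eta_6$ & $h_1h_6$ & \ref{prop:ASS} \\
70 & 2 & in $\bra{a_4,2,\theta_5}$ & $\beta_{16/12}$ mod $L$ & \ref{prop:two} \\
80 & 2 & in $\bra{a_9,2,\theta_5}$ & $\beta_{16/7}$ mod $L$ & \ref{prop:two} \\
88 & 2 & in $\bra{a_{13},2,\theta_5}$ & $\beta_{16/3}$ mod $L$ & \ref{prop:two} \\
96 & 2 & $\eta_6\{d_1\}$ & $h_6h_1d_1$ & \ref{prop:ASS} \\
110 & 3 & in $\bra{a_1,3,\theta}$ & $\beta_{9/8}$ & \ref{prop:three} \\
112 & 3 & $\beta_1^3\{\beta_{6/3}\}$ & $\beta^4\Delta^3$ in $\tmf$ & \ref{prop:112} \\
116 & 3 & $\beta_1\theta$ & $\beta_1(\beta_{9/9}+c\beta_7)$ & \ref{prop:products} \\
118 & 3 & in $\bra{a_3,3,\theta}$ & $\beta_{9/6}$ & \ref{prop:three} \\
120 & 3 & $\beta_1\{\beta_{9/8}\}$ & $\beta_1\beta_{9/8}$ & \ref{prop:products} \\
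126 & 3 & in $\bra{a_5,3,\theta}$ & $\beta_{9/4}$ & \ref{prop:three} \\
128 & 2 & $\eta_7$ & $h_1h_7$ & \ref{prop:ASS} \\
132 & 2 & $\nu\{h_2h_6^2\}$ & $h_2^2h_6^2$ & \ref{prop:ASS} \\
134 & 3 & in $\bra{a_7,3,\theta}$ & $\beta_{9/2}$ & \ref{prop:three} \\
136 & 3 & $\beta_2\{\beta_{9/8}\}$ & $\beta_2\beta_{9/8}$ & \ref{prop:products}
\end{tabular}
\medskip
\caption{Non-zero elements of $(\coker J_k)_{(p)}$, up to sign. The $a_m$ are those of Theorem~\ref{thm:oneline}.}\label{tab:main}
\end{table}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Section~\ref{sec:low}, only the dimensions (\ref{eq:fifteen}) remain. Table~\ref{tab:main} gives a non-zero element of $\coker J$ in each of them. For $k \ne 126$ its Kervaire invariant vanishes by Theorem~\ref{thm:Browder}. For $k = 126$ it vanishes because the element has odd order.
\end{proof}

\end{document}
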